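\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\vd}{{}^v\nabla}
\newcommand{\hd}{{}^h\nabla}

\begin{document}

\title[Surface Quasimodes in Arbitrary Media]{Rayleigh-Type Surface Quasimodes:\\ Reduction to the Boundary\\ for Arbitrary Elastic Media}
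\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The traction-free eigenvalue problem of anisotropic linear elasticity is reduced, microlocally on any compact subset of the elliptic boundary region, to the eigenvalue problem of a selfadjoint first order pseudo-differential system on the boundary. No hypothesis on the surface waves or on the dimension is needed. Hansen's reduction to a scalar operator assumes that surface waves are unique, that they exist in all directions, and that their polarization bundle is trivial. In dimension three, a scalar reduction is obtained without these assumptions. In general, the third assumption is shown to follow from the first two if and only if the dimension is two or odd. Orthonormal quasimodes on the boundary give almost orthonormal surface quasimodes.
\end{abstract}

\maketitle

\section{Introduction}

A traction-free boundary of an elastic body can carry waves which are slower than all body waves and which are confined to a thin surface layer. Taylor~\cite{Tay} gave a microlocal description of these Rayleigh waves for isotropic bodies. Nakamura~\cite{Nak} did so for anisotropic bodies, building on the half-space theory of Barnett and Lothe~\cite{BL}. The corresponding quasimodes are found by reducing the eigenvalue problem to the boundary. This was done by Cardoso and Popov~\cite{CP} and by Stefanov~\cite{Ste} in the isotropic case, and by Hansen~\cite{H} for anisotropic media which satisfy three hypotheses. In this paper we prove a reduction which needs none of the three, and we determine the dimensions in which the reduced operator can always be taken scalar.

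We use the setting of \cite{H}. Let $M$ be an oriented Riemannian manifold of dimension $n\geq2$ with compact smooth boundary $X\neq\emptyset$. Put $d=n-1$ and $E=\C T_XM$. An elastic medium consists of a smooth density $\rho>0$ and a smooth real elasticity tensor $C$. The associated form $(\cdot|\cdot)_C$ on $2$-tensors depends only on their symmetric parts, and it is an inner product on symmetric tensors. Hermitian products are linear in the first argument, and vectors are identified with covectors. With $\Def u$ denoting the strain, the identity
\begin{equation}\label{green}
\int_M(\Def u|\Def v)_C=\int_M(Lu|v)+\int_X(Tu|v)
\end{equation}
defines the elasticity operator $L$ and the traction $T$. The eigenvalue problem is $Lu=h^{-2}\rho u$, $Tu=0$, with $h>0$ small.

Let $\nu$ be the exterior unit normal. Define $c(\xi,\eta)$ by $(c(\xi,\eta)v|w)=(v\otimes\eta|w\otimes\xi)_C$, and write $c(\xi)=c(\xi,\xi)$. For $\xi\in T^*X$ put $a=c(\nu)$, $a_1=c(\nu,\xi)$, $a_2=c(\xi)$. The elliptic region $\Ell\subset T^*X\setminus0$ consists of those $\xi$ for which $c(\xi+s\nu)-\rho>0$ for all real $s$. There one has a unique factorization
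\begin{equation}\label{factor}
as^2+(a_1+a_1^*)s+a_2-\rho=(s-q^*)a(s-q)
\end{equation}
with $\spec q$ in the open lower half-plane. The surface impedance tensor and its characteristic variety are
\[
z=i(aq+a_1),\qquad \Sigma=\{\xi\in\Ell\;;\;\det z(\xi)=0\}.
\]
The hypotheses of \cite{H} are the following.
\begin{itemize}
\item[(U)] At each point of $\Ell$, at most one eigenvalue of $z$ is $\leq0$.
\item[(E1)] Each ray $\R_+\xi$, $\xi\in T^*X\setminus0$, meets $\Sigma$.
\item[(E2)] The line bundle $\ker z\to\Sigma$ is trivial.
\end{itemize}
Condition (U) holds when $n\leq3$. Condition (E1) is a real restriction even for $n=3$: there are transversely isotropic materials for which it fails for every bounded body in $\R^3$; see section~\ref{sect-ex}.

We denote by $\Psi^{0,0}$ the semiclassical pseudo-differential operators of order zero, and by $\Psi^m_{\mathrm{phg}}$ the $h$-independent polyhomogeneous operators of order $m$. The sign $\equiv$ means equality up to an operator with Schwartz kernel $\bigoh_{C^\infty}(h^\infty)$. Let $K\subset\Ell$ be compact. For every medium there is a Dirichlet parametrix $B_h:L^2(X;E)\to L^2(M;\C TM)$, \cite[Proposition~17]{H}. Its range is supported in any prescribed neighbourhood of $X$, and
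\[
\|B_h\|=\bigoh(h^{1/2}),\qquad (h^2L-\rho)B_h\equiv0,\qquad B_h|_X\equiv\Id\ \text{near }K.
\]

Let $F\to X$ be a Hermitian vector bundle. A \emph{reduction at $K$ to $F$} consists of a selfadjoint operator $P\in\Psi^1_{\mathrm{phg}}(X;F)$ with positive definite principal symbol $p$, and of classical operators $J_h,\tilde J_h\in\Psi^{0,0}(X;F,E)$ with principal symbols $j,\tilde\jmath$, such that, microlocally near $K$,
\begin{equation}\label{reduction}
TB_hJ_h\equiv\tilde J_h(P-h^{-1}),\qquad J_h^*\tilde J_h\equiv\Id,\qquad \ker z=j\ker(p-1).
\end{equation}
The last condition says that no surface wave is lost. The reduction is \emph{scalar} if $F$ is the trivial line bundle. The main result of \cite{H}, Theorem~1 there, constructs a scalar reduction at $K=\Sigma$ under (U), (E1) and (E2), and it gives the subprincipal symbol of $P$. Our main result is the following.

\begin{thm}\label{thm-general}
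For every elastic medium, in every dimension, and for every compact $K\subset\Ell$, there is a reduction at $K$ to $F=E$. The operator $J_h$ is elliptic at $K$, and
\[
J_h^*\,TB_h\,J_h\equiv P-h^{-1}\quad\text{near }K.
\]
The subprincipal symbol of $P$ is given by \eqref{psub}.
\end{thm}

Thus there may be several sheets of surface waves, the sheets may cross, and they may end at the boundary of the elliptic region. When there is only one sheet, a smaller bundle suffices. Let $\pi:T^*X\to X$ be the projection.

\begin{thm}\label{thm-scalar}
\textup{(a)} Let $n\leq3$. For every elastic medium, $\ker z\to\Sigma$ has a canonical unit section, and there is a scalar reduction at every compact $K\subset\Sigma$.

\textup{(b)} Let $n\geq5$, and assume \textup{(U)} and \textup{(E1)}. There are a real line bundle $\ell\to X$ with $\ker z\cong\pi^*(\ell\otimes\C)$, and a reduction at $\Sigma$ to $\ell\otimes\C$. If $n$ is odd, then $\ell$ is trivial. In this case \textup{(E2)} holds and the reduction is scalar.
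\end{thm}

In particular, (E2) can be deleted from \cite[Theorem~1]{H} in all odd dimensions and in dimension two. It can also be deleted from the eigenvalue bound \cite[Corollary~2]{H}. The restrictions on $n$ and on $K$ in the two theorems cannot be removed.

\begin{thm}\label{thm-sharp}
\textup{(a)} For every $n\geq4$ there is a medium with $\dim\ker z=2$ at some point of $\Sigma$. It has no reduction to a line bundle at that point.

\textup{(b)} For every even $n\geq4$ there is a medium which satisfies \textup{(U)} and \textup{(E1)}, but not \textup{(E2)}. It has no scalar reduction at $\Sigma$. For $n=4$ it can be chosen to have no reduction at $\Sigma$ to any line bundle.

\textup{(c)} There is a medium with $n=3$ for which no single operator $P$, on any bundle $F$, occurs in reductions at all compact $K\subset\Sigma$.
\end{thm}

The normalization $J_h^*\tilde J_h\equiv\Id$ makes the passage from quasimodes of $P$ to surface quasimodes isometric to infinite order; see Proposition~\ref{prop-qm}. This has the following consequence. Note that $\Sigma_0=\Sigma$ is admissible whenever (U) and (E1) hold.

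\begin{cor}\label{cor-qm}
Let $\Sigma_0\neq\emptyset$ be a compact and relatively open subset of $\Sigma$. There are $0<\mu_1\leq\mu_2\leq\dots\to\infty$ and smooth vector fields $u_k$, supported in a prescribed neighbourhood of $X$, such that
\begin{equation}\label{qm}
Lu_k-\mu_k^2\rho u_k=\bigoh_{C^\infty}(\mu_k^{-\infty}),\qquad Tu_k=0,
\end{equation}
and $(\rho u_k|u_l)_{L^2}=\delta_{kl}+\bigoh(\mu_k^{-\infty})$ uniformly for $k\leq l$. As $\lambda\to\infty$,
\[
\sharp\{k\;;\;\mu_k\leq\lambda\}\sim\Big(\frac{\lambda}{2\pi}\Big)^{d}\int_{T^*X}\ \sum_{t\geq1,\ t\xi\in\Sigma_0}\dim\ker z(t\xi)\,dx\,d\xi .
\]
\end{cor}

If $\Sigma$ has no such subset, Theorem~\ref{thm-general} still applies, but we do not claim that surface quasimodes exist. Rays may then leave every compact part of $\Sigma$.

After \cite{H}, ray expansions of subsonic surface waves in three dimensions were given by Hansen~\cite{H2}, and isotropic Rayleigh and Stoneley waves were analyzed microlocally by Zhang~\cite{Zh}. Capoferri, Rozenblum, Saveliev and Vassiliev~\cite{CRSV} studied non-trivial eigenbundles as obstructions to the diagonalization of pseudo-differential systems. The obstruction in Theorem~\ref{thm-sharp}(b) is of this kind. We prove Theorem~\ref{thm-general} without diagonalizing. Instead we use the radial monotonicity of $z$ to transform it, by a congruence, into a linear pencil. The linearization of monotone selfadjoint analytic operator functions goes back to Virozub and Matsaev~\cite{VM} and to Langer, Markus and Matsaev~\cite{LMM}. Dencker~\cite{Den} proved a symmetric preparation theorem for smooth matrices near a point where the matrix vanishes. We need a version which is smooth and global in both the spectral variable and the parameters, and we prove it in Lemma~\ref{lem-lin}.

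The plan is as follows. Section~\ref{sect-bundle} treats the topology of $\ker z$. In section~\ref{sect-lin} the impedance tensor is linearized. Section~\ref{sect-red} passes from symbols to operators and contains the proofs of Theorems~\ref{thm-general} and~\ref{thm-scalar}. Corollary~\ref{cor-qm} is proved in section~\ref{sect-qm}, and Theorem~\ref{thm-sharp} in section~\ref{sect-ex}.

\section{The Kernel Bundle}\label{sect-bundle}

We rely on the following results of Barnett--Lothe theory, \cite{BL}, \cite{MF}. They are proved for all $n$ in \cite[section~2]{H}. Real and imaginary parts of $z$ are taken entrywise in a real frame, and $\dot z(\xi)=(d/dt)|_{t=1}z(t\xi)$.

\begin{prop}\label{prop-known}
The set $\Ell$ is open with compact complement, and $t\Ell\subset\Ell$ for real $t$ with $|t|\geq1$. On $\Ell$ the tensor $z$ is smooth and selfadjoint, and
\[
\RE z>0,\qquad \dot z-z>0,\qquad z(-\xi)=\overline{z(\xi)},
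\]
\begin{equation}\label{riccati}
(z-ia_1)^*a^{-1}(z-ia_1)=a_2-\rho.
\end{equation}
Moreover, $z(\xi)>0$ for large $|\xi|$. If \textup{(U)} holds, then $\Sigma$ is a smooth hypersurface which each ray meets at most once and transversally.
\end{prop}

A subspace on which $z\leq0$ contains no non-zero real vector, so its dimension is at most $n/2$. This is why (U) holds for $n\leq3$. The proof of (E2) rests on a sign property of the real skew-symmetric tensor $W=\IM z$.

\begin{lemma}\label{lem-sign}
For every $\xi\in\Ell$,
\begin{equation}\label{sign}
2(W\nu|\xi)=\rho+(a^{-1}z\nu|z\nu)>0.
\end{equation}
If $0\neq v\in\ker z(\xi)$, then $(W\RE v|\IM v)<0$. In particular, $\RE v$ and $\IM v$ are linearly independent.
\end{lemma}

\begin{proof}
The tensors $\nu\otimes\xi$ and $\xi\otimes\nu$ have the same symmetric part. Hence $a_1\nu=a\xi$ and $(a_2\nu|\nu)=(a\xi|\xi)$. Evaluating the quadratic forms in \eqref{riccati} at $\nu$ gives
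\[
(a^{-1}z\nu|z\nu)-2\IM(z\nu|\xi)+(a\xi|\xi)=(a\xi|\xi)-\rho.
\]
This is \eqref{sign}. The second assertion follows from $\RE z>0$ and
\[
0=(zv|v)=((\RE z)v|v)+2(W\RE v|\IM v).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-three}
Let $n\leq3$. The orthogonal projection of $W\nu$ onto $\ker z$ vanishes nowhere on $\Sigma$. Thus $\ker z$ has a unique unit section $v$ with $(v|W\nu)>0$, and this section is smooth.
\end{prop}

\begin{proof}
Let $0\neq v\in\ker z(\xi)$, $\xi\in T_x^*X$. Let $N$ be the real plane spanned by $\RE v$ and $\IM v$. By Lemma~\ref{lem-sign}, the skew form of $W$ is non-degenerate on $N$. Since $n\leq3$, the rank of $W$ is two, and $T_xM=N\oplus\ker W$. The real vector $W\nu$ is orthogonal to $\ker W$. If $(v|W\nu)=0$, then it is also orthogonal to $N$. Hence $W\nu=0$, contrary to \eqref{sign}.
\end{proof}

In higher dimensions we use the symmetry $z(-\xi)=\overline{z(\xi)}$.

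\begin{prop}\label{prop-odd}
Let $n\geq5$, and assume \textup{(U)} and \textup{(E1)}. Then $\ker z$ is isometric to $\pi^*(\ell\otimes\C)$ for some real line bundle $\ell\to X$, which is trivial if $n$ is odd.
\end{prop}

\begin{proof}
Identify $\Sigma$ with $S^*X$ along the rays. Call a unit section $v$ of $\ker z$ over $S^*U$, $U\subset X$, symmetric if $v(-\xi)=\overline{v(\xi)}$.

Let $U$ be a ball. Because $d\geq4$, the space $S^*U\cong U\times S^{d-1}$ is simply connected, and $H^2(S^*U;\Z)=0$. So there is a unit section $v_0$ over $S^*U$, and $\overline{v_0(-\xi)}=e^{i\varphi(\xi)}v_0(\xi)$ with $\varphi$ smooth and real. Applying this relation twice shows that $\varphi(\xi)-\varphi(-\xi)\in2\pi\Z$. The difference is constant and odd, hence zero. Therefore $e^{i\varphi/2}v_0$ is symmetric.

On a fibre, the quotient of two symmetric sections is $e^{i\psi_0}$, where $\psi_0(\xi)+\psi_0(-\xi)$ is a constant in $2\pi\Z$. The quotient can therefore be written as $\pm e^{i\psi}$ with $\psi$ real and odd, and this representation is unique. Cover $X$ by balls $U_\alpha$ carrying symmetric sections $v_\alpha$, and write
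\[
v_\alpha=\epsilon_{\alpha\beta}e^{i\psi_{\alpha\beta}}v_\beta,\qquad \epsilon_{\alpha\beta}=\pm1,\quad\psi_{\alpha\beta}\text{ odd}.
\]
By uniqueness, $(\epsilon_{\alpha\beta})$ and $(\psi_{\alpha\beta})$ are cocycles. A partition of unity on $X$ gives odd functions $\psi_\alpha$ with $\psi_{\alpha\beta}=\psi_\alpha-\psi_\beta$. After replacing $v_\alpha$ by $e^{-i\psi_\alpha}v_\alpha$ we have $v_\alpha=\epsilon_{\alpha\beta}v_\beta$. The cocycle $(\epsilon_{\alpha\beta})$ defines $\ell$, and the $v_\alpha$ define the isometry.

Let $\gamma$ be the tautological line bundle over the projective bundle $S^*X/\{\pm1\}$. The vector field $\RE v_\alpha$ is even in $\xi$, the field $\IM v_\alpha$ is odd, and the two are linearly independent by Lemma~\ref{lem-sign}. They embed $\ell\oplus(\ell\otimes\gamma)$ into the pullback of $T_XM$.

Pull everything back along a loop $S^1\to X$. As $X$ is orientable, $TX$ becomes trivial. We obtain an embedding of $\ell\oplus(\ell\otimes\gamma)$ into the trivial bundle of rank $d+1$ over $S^1\times\R P^{d-1}$. Let $w=w_1(\ell)$ and $x=w_1(\gamma)$ be the Stiefel--Whitney classes on this space. Then $w^2=0$ and $x^d=0$. By the Whitney product formula, \cite{MS}, the complementary bundle has total class
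\[
\big((1+w)(1+w+x)\big)^{-1}=(1+x+wx)^{-1}=\sum_{k\geq0}x^k(1+kw).
\]
Its rank is $d-1$, so the component of degree $d$ vanishes:
\[
(d-1)\,wx^{d-1}=0.
\]
If $n$ is odd, then so is $d-1$, and the K\"unneth formula gives $w=0$. Hence $\ell$ is orientable along every loop, and so it is trivial.
\end{proof}

\section{Linearization of the Surface Impedance Tensor}\label{sect-lin}

No hypothesis on the medium is made in this section.

\begin{lemma}\label{lem-lin}
Let $V\to Y$ be a Hermitian bundle over a compact manifold. Let $\Phi(\theta,\omega)\in\End(V_\theta)$ be selfadjoint and smooth on $Y\times\R$. Assume
\[
\partial_\omega\Phi<0,\qquad \Phi(\cdot,\omega_-)>0,\qquad\Phi(\cdot,\omega_+)<0 .
\]
Then there are a smooth selfadjoint $p(\theta)$, with spectrum in $]\omega_-,\omega_+[$, and a smooth invertible $j(\theta,\omega)$, such that
\[
j^*\Phi j=p-\omega\quad\text{on }Y\times[\omega_-,\omega_+].
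\]
\end{lemma}

\begin{proof}
First fix $\theta$. Each of the ordered eigenvalues of $\Phi(\omega)$ is strictly decreasing and has exactly one zero. Let $\omega_1<\dots<\omega_m$ be the distinct zeros, and $V_k=\ker\Phi(\omega_k)$. Then $\sum\dim V_k=\dim V_\theta$. Suppose that the form of $\Phi(\omega_k)$ is $\leq0$ on $V_1+\dots+V_k$; this is true for $k=1$. Then the form of $\Phi(\omega_{k+1})$ is negative definite on this space. So the space meets $V_{k+1}$ only in $0$, and $\Phi(\omega_{k+1})\leq0$ on $V_1+\dots+V_{k+1}$. By induction,
\begin{equation}\label{direct}
V_\theta=V_1\oplus\dots\oplus V_m .
\end{equation}

Extend $\Phi$ almost analytically in $\omega$, smoothly in $\theta$; see \cite[Chapter~8]{DS}. Thus $\bar\partial_\zeta\Phi(\theta,\zeta)$ vanishes to infinite order at $\IM\zeta=0$. We have $\Phi(\omega+i\eta)=\Phi(\omega)+i\eta\,\partial_\omega\Phi(\omega)+\bigoh(\eta^2)$. Taking imaginary parts of quadratic forms gives
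\begin{equation}\label{resolvent}
\|\Phi(\theta,\zeta)^{-1}\|\leq C/|\IM\zeta|
\end{equation}
for non-real $\zeta$ in a complex neighbourhood of $[\omega_-,\omega_+]$, uniformly in $\theta$. Block inversion with respect to $V_k\oplus V_k^\perp$ shows that
\begin{equation}\label{pole}
\Phi(\zeta)^{-1}=\frac{R_k}{\omega_k-\zeta}+\bigoh(1)\quad\text{as }\zeta\to\omega_k,
\end{equation}
and that $\det\Phi$ vanishes at $\omega_k$ exactly to order $\dim V_k$. Here $R_k$ is the inverse of the compression of $-\partial_\omega\Phi(\omega_k)$ to $V_k$, extended by zero. So $R_k\geq0$ and $\ran R_k=V_k$.

The $\omega_k$ and $R_k$ need not be smooth in $\theta$, but we claim that
\[
m_0=\sum R_k\quad\text{and}\quad m_1=\sum\omega_kR_k
\]
are. Choose $\chi\in C_c^\infty(\C)$, supported in the above neighbourhood and equal to $1$ near $[\omega_-,\omega_+]$. Consider
\[
\bar\partial(\chi\Phi^{-1})=(\bar\partial\chi)\Phi^{-1}-\chi\Phi^{-1}(\bar\partial\Phi)\Phi^{-1}.
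\]
The first term is smooth. By \eqref{resolvent}, the second term and all its derivatives tend to zero as $\IM\zeta\to0$. So the right-hand side extends smoothly to $Y\times\C$, with compact support. Its convolution $H$ with $1/(\pi\zeta)$ is smooth on $Y\times\C$. For fixed $\theta$, the function $\chi\Phi^{-1}-H$ is holomorphic away from the $\omega_k$ and vanishes at infinity. By \eqref{pole} and Liouville's theorem,
\begin{equation}\label{partial}
\chi\Phi^{-1}=H+\sum_k\frac{R_k}{\omega_k-\zeta}.
\end{equation}
For large $|\zeta|$ this gives $H=m_0\zeta^{-1}+m_1\zeta^{-2}+\cdots$. Cauchy's formula proves the claim.

By \eqref{direct}, $m_0>0$. Replacing $\Phi$ by $m_0^{1/2}\Phi m_0^{1/2}$, we may assume $m_0=\Id$. Then the $R_k$ are the projections of the decomposition \eqref{direct}. They are selfadjoint, so they are the spectral projections of $p=m_1$, and the sum in \eqref{partial} is $(p-\zeta)^{-1}$. On $Y\times[\omega_-,\omega_+]$ the smooth endomorphism $G=\Id+H(p-\omega)$ therefore satisfies
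\begin{equation}\label{G}
\Phi G=p-\omega=G^*\Phi .
\end{equation}

Next we show that $G$ has no spectrum in $]-\infty,0]$. For $s\geq0$ consider
\[
\Phi_s=\Phi(G+s)=p-\omega+s\Phi .
\]
This function is selfadjoint with negative definite derivative, and $\Phi_s(\omega_k)$ vanishes on $V_k$. By the count of zeros made at the start, $\ker\Phi_s(\omega_k)=V_k$, and $\Phi_s$ is invertible elsewhere. Hence $\det\Phi_s$ and $\det\Phi$ have the same zeros, with the same orders. It follows that $\det(G+s)\neq0$ everywhere.

The principal square root $j=G^{1/2}$ is thus defined by a contour integral. It is smooth and invertible. From \eqref{G} we get $j^*\Phi=\Phi j$, and so $j^*\Phi j=\Phi G=p-\omega$.
\end{proof}

\begin{prop}\label{prop-lin}
Let $K\subset\Ell$ be compact. There are a smooth positive definite section $p$ of $\pi^*\End(E)$ over $T^*X\setminus0$, homogeneous of degree one, and a smooth invertible section $j$ near $K$, such that $j^*zj=p-1$ near $K$.
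\end{prop}

\begin{proof}
Replace $K$ by a compact neighbourhood. Write $\xi=\theta/\omega$ with $\theta\in S^*X$ and $\omega>0$, and put $\Phi_0(\theta,\omega)=\omega z(\theta/\omega)$. By Proposition~\ref{prop-known}, the domain of $\Phi_0$ is open and stable under decreasing $\omega$, and $\partial_\omega\Phi_0=z-\dot z<0$. Choose $\omega_->0$ so small that $\omega>\omega_-$ on $K$, and that $\Phi_0(\cdot,\omega_-)$ is defined and positive definite on all of $S^*X$. The set
\[
K'=\{(\theta,\omega)\;;\;\omega_-\leq\omega\leq\omega'\text{ for some }\theta/\omega'\in K\}
\]
is a compact subset of the domain. Let $0\leq\chi\leq1$ be smooth, compactly supported in the domain, and equal to $1$ on $K'$. Then
\[
\Phi(\theta,\omega)=\Phi_0(\theta,\omega_-)+\int_{\omega_-}^{\omega}\big(\chi\,\partial_\omega\Phi_0-(1-\chi)\Id\big)(\theta,s)\,ds
\]
equals $\Phi_0$ on $K'$. It satisfies the assumptions of Lemma~\ref{lem-lin} if $\omega_+$ is large. Extend the resulting $p$ by homogeneity, and divide $j^*\Phi j=p(\theta)-\omega$ by $\omega$.
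\end{proof}

Lower order terms will be handled by a symmetric division with homogeneous remainder. Let $p$ be a smooth positive definite section of $\pi^*\End(F)$ over $T^*X\setminus0$, homogeneous of degree one. Denote by $\pi_\lambda(\xi)$ the eigenprojections of $p(\xi)$.

\begin{lemma}\label{lem-div}
Let $g\in C_c^\infty(T^*X\setminus0;\pi^*\End(F))$ be selfadjoint, and let $m\in\Z$. Then
\begin{equation}\label{remainder}
r(\xi)=\frac12\sum_{\lambda\in\spec p(\xi)}\lambda^m\big(g(\xi/\lambda)\pi_\lambda(\xi)+\pi_\lambda(\xi)g(\xi/\lambda)\big)
\end{equation}
is smooth, selfadjoint and homogeneous of degree $m$. There is a smooth $y$ with $g=r+(p-1)y+y^*(p-1)$.
\end{lemma}

\begin{proof}
Selfadjointness and homogeneity are clear. The function $\omega\mapsto\omega^mg(\xi/\omega)$ belongs to $C_c^\infty(\R_+)$ and depends smoothly on $\xi$. Write it as $\int\hat g(\xi,t)e^{it\omega}\,dt$. Then
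\[
r_0(\xi)=\int\hat g(\xi,t)e^{itp(\xi)}\,dt=\sum_\lambda\lambda^mg(\xi/\lambda)\pi_\lambda(\xi)
\]
is smooth, and $r=(r_0+r_0^*)/2$. The identity
\[
e^{it}-e^{itp}=-it\int_0^1e^{it(s+(1-s)p)}\,ds\;(p-1)
\]
shows that $g=r_0+2y^*(p-1)$ with $y$ smooth. Take selfadjoint parts.
\end{proof}

\section{Reduction of the Displacement-to-Traction Operator}\label{sect-red}

Put $Z=hTB_h$. By \cite[Lemma~18]{H}, which holds for every medium, $Z$ is microlocally in $\Ell$ a classical, formally selfadjoint $h$-pseudo-differential operator. Its geometric symbol is $z+hz_-+\bigoh(h^2)$, where $z_-$ is the solution of an explicit Sylvester equation given in that lemma.

Geometric symbols refer to the calculus of Sharafutdinov as presented in \cite[Appendix]{H}. We give $E$ the Levi-Civita connection of $M$, and $F$ any metric connection. Let $\vd$ and $\hd$ be the vertical and the horizontal derivative. For an operator $A$ with geometric symbol $\sigma_0+h\sigma_1+\cdots$, and for symbols $\sigma,\sigma'$, define
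\[
A_\sub=\sigma_1+\tfrac i2\tr\vd\,\hd\sigma_0,\qquad
\{\sigma,\sigma'\}=\tr\big((\vd\sigma)(\hd\sigma')-(\hd\sigma)(\vd\sigma')\big).
\]
Here $\tr$ contracts the two derivatives. The same definition is used for $h$-independent operators. For scalar operators it gives the usual subprincipal symbol, half-densities being trivialized by the metric. The formulas for adjoints and products, \cite[Propositions~27 and~28]{H}, become
\begin{equation}\label{calculus}
(A^*)_\sub=(A_\sub)^*,\qquad (AA')_\sub=A_\sub\sigma_0'+\sigma_0A'_\sub+\tfrac1{2i}\{\sigma_0,\sigma_0'\}.
\end{equation}
In particular, $Z_\sub=(z_-+z_-^*)/2$.

\begin{prop}\label{prop-quant}
Let $K\subset\Ell$ be compact, and let $p$ be as in Lemma~\ref{lem-div}. Let $j,\tilde\jmath:\pi^*F\to\pi^*E$ be smooth on an open set $\Omega$, $K\subset\Omega\Subset\Ell$, and assume that
\begin{equation}\label{symbolic}
zj=\tilde\jmath\,(p-1),\qquad j^*\tilde\jmath=\Id,\qquad\ker z\subset\ran j\qquad\text{on }\Omega.
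\end{equation}
Then there is a reduction at $K$ to $F$ with principal symbols $p$ and, near $K$, $j,\tilde\jmath$. Given a real $\chi\in C_c^\infty(\Omega)$, equal to $1$ near $K$, it can be chosen such that
\begin{equation}\label{psub}
\begin{aligned}
P_\sub(\xi)&=\frac12\sum_{\lambda\in\spec p(\xi)}\big(g(\xi/\lambda)\pi_\lambda(\xi)+\pi_\lambda(\xi)g(\xi/\lambda)\big),\\
g&=\frac\chi2\Big(j^*(z_-+z_-^*)j-ij^*\{z,j\}-i\{j^*,zj\}\Big).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Since $\tilde\jmath$ is injective, \eqref{symbolic} implies $\ker z=j\ker(p-1)$. From $j^*z=(p-1)\tilde\jmath^{\,*}$ we see that $z$ restricts to a map
\begin{equation}\label{iso}
z:\ker\tilde\jmath^{\,*}\to\ker j^*
\end{equation}
between smooth bundles of equal rank. This is an isomorphism, because $\ran j\cap\ker\tilde\jmath^{\,*}=0$.

Fix an open neighbourhood $\Omega'$ of $K$ on which $\chi=1$. All equations below are meant microlocally in $\Omega'$. Symbols defined on $\Omega$ are multiplied by $\chi$ before they are quantized. As $\Omega$ is away from the zero section, an operator in $\Psi^m_{\mathrm{phg}}$ is there $h^{-m}$ times a classical $h$-pseudo-differential operator with the same principal symbol.

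Start with any classical $J,\tilde J$ and any selfadjoint $P$ which have the given principal symbols and satisfy $J_\sub=0$, $P_\sub=0$. Then
\begin{equation}\label{step}
ZJ-\tilde J(hP-1)=\bigoh(h^k),\qquad J^*\tilde J-\Id=\bigoh(h^k)
\end{equation}
holds with $k=1$. Assume \eqref{step} for some $k\geq1$. Let $h^ke_0$ be the leading term of the second error. Subtracting $h^k\Op_h(\tilde\jmath e_0)$ from $\tilde J$ makes this error $\bigoh(h^{k+1})$. Now let $h^ke$ be the leading term of the first error. Then $h^kj^*e$ is the leading term of the selfadjoint operator $J^*ZJ-(hP-1)$. So $j^*e$ is selfadjoint in $\Omega'$. Lemma~\ref{lem-div}, applied to $\chi$ times the selfadjoint part of $j^*e$, gives
\[
j^*e=r+(p-1)y+y^*(p-1),
\]
with $r$ selfadjoint and homogeneous of degree $1-k$. By \eqref{iso} there is a smooth $w$ such that
\[
zw=e-\tilde\jmath j^*e,\qquad\tilde\jmath^{\,*}w=0.
\]
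Choose a selfadjoint $P'\in\Psi^{1-k}_{\mathrm{phg}}$ with principal symbol $r$. Replace $J,\tilde J,P$ by
\[
J-h^k\Op_h(w+jy),\qquad\tilde J+h^k\Op_h(\tilde\jmath y^*),\qquad P+P'.
\]
The coefficients of $h^k$ in the two errors become
\begin{gather*}
e-zw-\tilde\jmath\big((p-1)y+y^*(p-1)+r\big)=0,\\
-(w+jy)^*\tilde\jmath+j^*\tilde\jmath y^*=0 .
\end{gather*}
Thus \eqref{step} holds with $k+1$. Sum the corrections asymptotically, those of $P$ in the $h$-independent calculus, and take the selfadjoint part of $P$. This gives \eqref{reduction}.

Only the step $k=1$ contributes to $P_\sub$. In that step $j^*e=(J^*ZJ)_\sub$, and \eqref{psub} follows from \eqref{calculus} and \eqref{remainder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Take $p$ and $j$ from Proposition~\ref{prop-lin}. Then \eqref{symbolic} holds with $\tilde\jmath=(j^*)^{-1}$, and Proposition~\ref{prop-quant} applies.
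\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-scalar}]
Condition (U) holds in both cases. In case (b), $\Sigma$ is compact, and we put $K=\Sigma$. Propositions~\ref{prop-three} and~\ref{prop-odd} give the assertions about $\ker z$. They provide an isometry $v:\pi^*F\to\ker z$ over $\Sigma$, where $F$ is trivial in case (a) and $F=\ell\otimes\C$ in case (b).

By Proposition~\ref{prop-known}, the cone $\R_+\Sigma$ is open. It carries a smooth function which is homogeneous of degree one and equals $1$ on $\Sigma$. Choose $p>0$, smooth and homogeneous of degree one on $T^*X\setminus0$, equal to this function near $K$. Near $K$, the tensor $z$ has a simple eigenvalue $\lambda_0$ which vanishes exactly on $\Sigma$, and its other eigenvalues are positive. Extend $v$ to an isometry onto the eigenbundle of $\lambda_0$. The radial derivatives of $\lambda_0$ and $p$ are positive on $\Sigma$. Hence $p-1=a_0^2\lambda_0$ near $K$, with $a_0>0$ smooth. Now $j=a_0v$ and $\tilde\jmath=a_0^{-1}v$ satisfy \eqref{symbolic}.
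\end{proof}

\begin{remark}
In the scalar case \eqref{psub} says that $P_\sub=g$ on $K$. On $\Sigma$ we have $a_0^{-2}=(\dot zv|v)$, and $v^*\nabla z=(\nabla\lambda_0)v^*-(\nabla v^*)z$ for both derivatives. Inserting this, one recovers the formula of \cite[Lemma~20]{H}.
\end{remark}

\section{Almost Orthonormal Quasimodes}\label{sect-qm}

Fix a reduction at $K$ given by Proposition~\ref{prop-quant}. Put $\lambda=1/h$, and write $J(\lambda)=J_h$, $\tilde J(\lambda)=\tilde J_h$, $U(\lambda)=B_hJ_h$. The operators $B_h$ and $J_h$ are asymptotic sums of oscillatory integrals with amplitudes that are cut off to a compact subset of $\Ell$. We form these sums as Borel sums with smooth cutoffs in $h$. Differentiation under the integral sign then shows that, for some $N_0\geq0$,
\begin{equation}\label{lip}
\|\partial_\lambda U(\lambda)\|+\|\partial_\lambda J(\lambda)\|=\bigoh(\lambda^{N_0})
\end{equation}
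in $L^2$ operator norms.

The states in the next proposition are defined as in \cite{Ste} and \cite{H}. The additional assertion is the preservation of inner products.

\begin{prop}\label{prop-qm}
Let $0<\mu_1\leq\mu_2\leq\dots\to\infty$. Let $(f_k)$ be bounded in $L^2(X;F)$, with $(P-\mu_k)f_k=\bigoh_{C^\infty}(\mu_k^{-\infty})$. Assume that its semiclassical wavefront set, for $h=1/\mu_k$, is contained in $K$. Then there are
\[
u_k=(2\mu_k)^{1/2}U(\mu_k)f_k+\bigoh_{C^\infty}(\mu_k^{-\infty})
\]
which satisfy \eqref{qm} and, uniformly for $k\leq l$,
\[
(\rho u_k|u_l)_{L^2(M)}=(f_k|f_l)_{L^2(X)}+\bigoh(\mu_k^{-\infty}).
\]
\end{prop}

\begin{proof}
Put $w_k=U(\mu_k)f_k$. By \eqref{reduction}, $Tw_k=\bigoh_{C^\infty}(\mu_k^{-\infty})$. We remove this traction by adding a field of the same size, supported near $X$, which vanishes on $X$ and has normal derivative $-a^{-1}Tw_k$. This gives \eqref{qm}.

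Let $k\leq l$ and $|\lambda-\mu_k|\leq1$. Up to $\bigoh(\mu_k^{-\infty})$, the field $U(\lambda)f_k$ solves $Lu=\lambda^2\rho u$ and has traction $(\mu_k-\lambda)\tilde J(\lambda)f_k$. Applying \eqref{green} to this field and to $w_l$, in both orders, we get
\begin{equation}\label{green2}
(\lambda^2-\mu_l^2)\big(\rho U(\lambda)f_k\big|w_l\big)=(\lambda-\mu_k)\big(\tilde J(\lambda)f_k\big|J(\mu_l)f_l\big)+\bigoh(\mu_k^{-\infty}).
\end{equation}
Fix a large $N$. If $\mu_l-\mu_k\geq\mu_k^{-2N}$, take $\lambda=\mu_k$. This gives $(\mu_k\mu_l)^{1/2}(\rho w_k|w_l)=\bigoh(\mu_k^{-\infty})$. In this case also $(f_k|f_l)=\bigoh(\mu_k^{-\infty})$, because $P$ is selfadjoint.

Otherwise take $\lambda=\mu_k+\mu_k^{-N}$, and divide \eqref{green2} by $\lambda-\mu_k$. We have
\[
\frac{\lambda^2-\mu_l^2}{\lambda-\mu_k}=2(\mu_k\mu_l)^{1/2}\big(1+\bigoh(\mu_k^{-N})\big).
\]
Use \eqref{lip} to replace $U(\lambda)$ by $U(\mu_k)$ and $J(\mu_l)$ by $J(\lambda)$. Since $J(\lambda)^*\tilde J(\lambda)f_k=f_k+\bigoh(\mu_k^{-\infty})$, we obtain
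\[
2(\mu_k\mu_l)^{1/2}(\rho w_k|w_l)=(f_k|f_l)+\bigoh(\mu_k^{N_0+1-N}).
\]
As $N$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-qm}]
Apply Theorem~\ref{thm-general} with $K=\Sigma_0$. Near $\Sigma_0$ the set $\{\det(p-1)=0\}$ coincides with $\Sigma_0$, so $\Sigma_0$ is open and closed in it. Therefore the sum $\pi^0(\xi)$ of those $\pi_\lambda(\xi)$ for which $\xi/\lambda\in\Sigma_0$ is smooth and homogeneous of degree zero. The spectra of $p$ on $\ran\pi^0$ and on $\ker\pi^0$ are disjoint at each point.

There is an orthogonal projection $\Pi\in\Psi^0_{\mathrm{phg}}$ with principal symbol $\pi^0$ such that $[P,\Pi]$ is smoothing. This is a standard construction; compare \cite{CV}. We recall it. Take a selfadjoint quantization of $\pi^0$, and let $\Pi$ be its Riesz projection for the spectrum near $1$. Suppose that $[P,\Pi]$ has order $-k\leq0$. Its principal symbol is skew-adjoint and off-diagonal with respect to $\pi^0$. Since the spectra are disjoint, it equals $-[p,[s,\pi^0]]$ for a skew-adjoint $s$ of degree $-k-1$. Let $S$ be a skew-adjoint quantization of $s$. Replacing $\Pi$ by $e^S\Pi e^{-S}$ lowers the order of the commutator. Sum the corrections asymptotically, and take a Riesz projection again.

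Replace $P$ by $\Pi P\Pi+(1-\Pi)P(1-\Pi)$. The difference is smoothing and independent of $h$, so \eqref{reduction} is not affected. Let $(f_k)$ be an orthonormal basis of $\ran\Pi$ consisting of eigenfunctions of $P$. Omit the finitely many with eigenvalue $\leq0$, and call the remaining eigenvalues $\mu_k$. With $h=1/\mu_k$ we have $(hP-1)f_k=0$ and $(1-\Pi)f_k=0$. The first equation confines the wavefront set to $\{\det(p-1)=0\}$. On this set the two principal symbols have a common non-zero null vector only over $\Sigma_0$. Hence the wavefront set lies in $\Sigma_0$, and Proposition~\ref{prop-qm} applies.

It remains to count. By Weyl's law, \cite{Iv}, a selfadjoint first order system with principal symbol $p>0$ has
\[
\Big(\frac\lambda{2\pi}\Big)^d\int_{T^*X}\sharp\{\text{eigenvalues of }p\text{ which are}\leq1\}\,dx\,d\xi+o(\lambda^d)
\]
eigenvalues below $\lambda$, with no condition on multiplicities. Apply this to $\Pi P\Pi+t(1-\Pi)P(1-\Pi)$, and let $t\to\infty$. The contribution of $\ker\Pi$ is $\bigoh(1+(\lambda/t)^d)$. So the same formula holds for the $\mu_k$, with $p$ restricted to $\ran\pi^0$. Since $\dim\ker(p-1)=\dim\ker z$ on $\Sigma_0$, this is the stated asymptotics.
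\end{proof}

\section{Perturbations of a Transversely Isotropic Medium}\label{sect-ex}

All examples come from one family of tensors on $\R^n=\R\nu\oplus\R^d$. We use them on $M=\,]-\infty,0]\times X$ with the product metric and density one. In computations we take $|\xi|=1$ and regard $\rho$ as a parameter. This is equivalent, because the impedance at $(\xi,\rho)$ is $\sqrt\rho$ times the impedance at $(\xi/\sqrt\rho,1)$. The elliptic part of the ray through $\xi$ corresponds to
\[
0<\rho<\rho_*(\xi)=\min_{s\in\R}\min\spec c(\xi+s\nu).
\]
For $u\in H^1(\R_-;\C^n)$ and $D_r=-i\partial_r$ put
\[
Q(u)=\int_{-\infty}^0\big(|u\otimes\xi+D_ru\otimes\nu|_C^2-\rho|u|^2\big)\,dr .
\]
If $\rho<\rho_*$, then completing the square with \eqref{riccati} gives
\begin{equation}\label{energy}
Q(u)=(zu(0)|u(0))+\int_{-\infty}^0|a^{1/2}(D_r-q)u|^2\,dr .
\end{equation}
So $z$ is positive definite, or semidefinite, if and only if $Q$ is.

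Write $y\odot\eta=y\otimes\eta+\eta\otimes y$, and $y=y_\nu\nu+y'$ with $y'$ tangential. Given a real $2$-tensor $G$, decompose $G+G^T=S+w\odot\nu$, where $S$ is a symmetric $d\times d$ matrix and $w\in\R^n$. Let $\mu>0$, let $A$ be a real symmetric $d\times d$ matrix, and let $\tau$ be a linear map from real symmetric $d\times d$ matrices to $\R^n$. Define $C=C_\eps$ by
\[
(G|G)_C=|w|^2+\tfrac14(\tr S)^2+\tfrac\mu2\tr S^2+\eps\tr(AS^2)+2\eps(\tau S|w).
\]
This is an elasticity tensor when $|\eps|$ is small. For $G=y\otimes\nu$ we have $S=0$, $w=y$. For $G=y\otimes\xi$ we have $S=y'\odot\xi$, $w=y_\nu\xi$. Therefore
\begin{equation}\label{coeff}
a=\Id,\qquad a_1y=y_\nu\xi+\eps by,\qquad\text{where }by=\tau(y'\odot\xi).
\end{equation}

Let $V$ be the complex span of $\nu$ and $\xi$. The block indices $1$ and $2$ refer to $V$ and $V^\perp$. Denote by $A_\xi$ the compression of $A$ to $\xi^\perp\subset\R^d$. In the basis $\nu,\xi$ of $V$ we have $(a_2)_{11}=\diag(1,1+2\mu)+\bigoh(\eps)$. Moreover, $(a_2)_{12}=\bigoh(\eps)$, and
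\begin{equation}\label{Delta}
\Delta:=(a_2-\rho)_{22}=\mu-\rho+\eps(A\xi|\xi)+\eps A_\xi .
\end{equation}
For $\rho\leq\rho_*$ we have $\Delta\geq0$. Hence $\rho_*\leq\mu+\bigoh(\eps)$.

At $\eps=0$ the two blocks decouple. For $0\leq\rho<1$ and $\rho\leq2\mu$ put
\[
\alpha=\sqrt{1-\rho},\qquad\beta=\sqrt{1+2\mu-\rho},\qquad\gamma=\sqrt{(\alpha+\beta)^2-1}.
\]
The spectral factor and the impedance of the first block are given by
\[
i\hat q=\frac1{\alpha+\beta}\begin{bmatrix}\alpha\gamma&-i\beta\\-i\alpha&\beta\gamma\end{bmatrix},\qquad
\hat z=\frac1{\alpha+\beta}\begin{bmatrix}\alpha\gamma&-i\beta\\ i\beta&\beta\gamma\end{bmatrix}.
\]
Indeed, $\hat z=i(\hat q+a_1)$ is selfadjoint and $\hat q^*\hat q=\diag(\alpha^2,\beta^2)$, which gives \eqref{factor}. The spectral condition holds because $i\hat q$ has positive trace and determinant. We record that
\begin{equation}\label{dethat}
\det\hat z=\beta(\alpha\beta-\rho)/(\alpha+\beta).
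\end{equation}

\begin{remark}
For $\eps=0$ and $\mu=1/4$ we have $\rho_*=\mu$, and $z=\hat z\oplus\sqrt{\mu-\rho}$ is positive definite for all $\rho<\rho_*$. Every smooth bounded body in $\R^3$ has a boundary point with a prescribed normal. So (E1) fails for every such body made of this homogeneous material.
\end{remark}

For a unit vector $\xi\in\R^d$, let $N(\xi)\subset\xi^\perp$ be the real eigenspace of the lowest eigenvalue of $A_\xi$.

\begin{lemma}\label{lem-pert}
Let $n\geq4$ and $\mu=1/4$. Assume for every unit vector $\xi$:
\begin{itemize}
\item[(i)] either $\dim N(\xi)=1$, or $\dim N(\xi)=2$ and the compression $b_N$ of $b$ to $N(\xi)$ has non-real eigenvalues;
\item[(ii)] $by\notin\R y$ whenever $0\neq y\in N(\xi)$.
\end{itemize}
Then, for all small $\eps>0$, the tensor $C_\eps$ satisfies \textup{(U)} and \textup{(E1)}, and $z_{11}>0$ throughout the elliptic region.
\end{lemma}

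\begin{proof}
All estimates are uniform in $\xi$ and in $0<\rho<\rho_*(\xi)$. We may assume $\rho_*\leq1/2$. On $0\leq\rho\leq1/2$ the spectrum of $\hat q$ stays away from the real axis, and $\hat z$ is uniformly positive definite by \eqref{dethat}. The factor $q$ is bounded, since $q^*q=a_2-\rho$.

Let $\iota:V\to\C^n$ be the inclusion, and $Y=\iota\hat q-q\iota$. Comparing coefficients in \eqref{factor}, we find
\[
Y\hat q-q^*Y=\iota\hat q^2+(a_1+a_1^*)\iota\hat q+(a_2-\rho)\iota .
\]
The right-hand side is $\bigoh(\eps)$, because it vanishes for the coefficients of $C_0$. The matrices $\hat q$ and $q^*$ are bounded, and their spectra are uniformly separated. Hence $Y=\bigoh(\eps)$. Using $z=z^*$ and $q=-iz-a_1$, we conclude that
\begin{equation}\label{blocks}
z_{11}=\hat z+\bigoh(\eps),\qquad z_{12}=\bigoh(\eps),\qquad q=q^\flat+\bigoh(\eps),
\end{equation}
where $q^\flat=\hat q\oplus(-iz_{22})$. In particular, $z_{11}$ is uniformly positive definite. Since $(\Delta y|y)=|qy|^2$ on $V^\perp$, we also have
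\begin{equation}\label{root}
|z_{22}y|=(\Delta y|y)^{1/2}+\bigoh(\eps)|y|,\qquad y\in V^\perp .
\end{equation}

Let $\kappa_1\leq\kappa_2\leq\cdots$ be the eigenvalues of $z_{22}$. We claim that $\kappa_1\geq-\bigoh(\eps)$. For any matrix on the segment from $q^\flat$ to $q$, a Neumann series shows that its eigenvalues in the closed upper half-plane lie in discs of radius $\bigoh(\eps)$ around the points $-i\kappa_l$. If $\kappa_1<0$, then an eigenvalue which starts at $-i\kappa_1$ must reach the real axis along the segment. It does so within these fewer than $n$ discs. The claim follows.

\emph{Proof of} (U). Suppose that $z$ has two eigenvalues $\leq0$ along a sequence $(\eps,\xi,\rho)$ with $\eps\downarrow0$. We pass to subsequences without mention, so that $\xi\to\xi^0$. The Schur complement
\[
z_{22}-z_{21}z_{11}^{-1}z_{12}=z_{22}+\bigoh(\eps^2)
\]
also has two eigenvalues $\leq0$. Therefore
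\begin{equation}\label{kappa}
-\bigoh(\eps)\leq\kappa_1\leq\kappa_2\leq\bigoh(\eps^2).
\end{equation}
Let $N_\eps$ be the plane spanned by corresponding eigenvectors of $z_{22}$. By \eqref{root}, the form of $\Delta/\eps\geq0$ is $\bigoh(\eps)$ on $N_\eps$. In view of \eqref{Delta}, $\Delta/\eps$ converges to $A_{\xi^0}-\min\spec A_{\xi^0}$, and $N_\eps$ converges to a plane in the kernel of this limit. By (i), that plane is the whole kernel $N(\xi^0)\otimes\C$. It follows that the form of $\Delta$ is at least a positive multiple of $\eps$ on $V^\perp\ominus N_\eps$. By \eqref{root}, the inverse of $z_{22}$ on this space is $\bigoh(\eps^{-1/2})$.

Now write $q$ in blocks with respect to $\C^n=N_\eps\oplus N_\eps^\perp$. By \eqref{blocks}, the off-diagonal blocks are $\bigoh(\eps)$, and the second diagonal block has an inverse of size $\bigoh(\eps^{-1/2})$. The first diagonal block is the compression of $-iz_{22}-\eps b$. By \eqref{kappa}, it converges after division by $\eps$ to $-i\zeta-b_N$, where $\zeta=\zeta^*\leq0$. So the Schur complement of $q/\eps-s$ on $N_\eps$ converges to $-i\zeta-b_N-s$, locally uniformly in $s\in\C$. By Hurwitz's theorem, the eigenvalues of $-i\zeta-b_N$ lie in the closed lower half-plane. Since $b_N$ is real, their imaginary parts add up to $-\tr\zeta\geq0$. Hence $\zeta=0$ and the eigenvalues of $b_N$ are real. This contradicts (i).

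\emph{Proof of} (E1). Suppose that the ray through $\xi$ misses $\Sigma$. Then $z>0$ for all $\rho<\rho_*$, so $Q\geq0$ at $\rho=\rho_*$. Choose $s\in\R$ and a real unit vector $y$ with $c(\xi+s\nu)y=\rho_*y$. We first show that this limiting body wave is traction-free:
\begin{equation}\label{exceptional}
(s+a_1)y=0 .
\end{equation}
This is the criterion of Barnett and Lothe~\cite{BL}; for the variational approach to it see \cite{KK}. Put $u_R(r)=\chi(r/R)e^{isr}y$, where $\chi\in C_c^\infty(\R)$ is real and equals $1$ near $0$. The integrand of $Q(u_R)$ is $R^{-2}\chi'(r/R)^2$, so $Q(u_R)\to0$ as $R\to\infty$. By the Cauchy--Schwarz inequality, $Q(u_R,u)\to0$ for each $u$ of bounded support. For large $R$, integration by parts gives $Q(u_R,u)=i((s+a_1)y|u(0))$. This proves \eqref{exceptional}.

By the symmetry of $C$ and by \eqref{exceptional},
\[
\rho_*y_\nu=\big(y\otimes(\xi+s\nu)\big|(\xi+s\nu)\otimes\nu\big)_C=\big((s+a_1)y\big|\xi+s\nu\big)=0 .
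\]
So \eqref{coeff} and \eqref{exceptional} give $sy=-\eps by$. Thus $by\in\R y$ and $s=\bigoh(\eps)$. The eigenvalue equation reduces to
\[
(a_2-\rho_*)y=-sa_1^*y=-s(y|\xi)\nu+\bigoh(\eps^2).
\]
Its $\xi$-component shows that $(y|\xi)=\bigoh(\eps)$. Its component in $V^\perp$ then shows that $\Delta y^\perp=\bigoh(\eps^2)$, where $y^\perp$ is the projection of $y$ to $V^\perp$. Suppose that all this happens along a sequence $\eps\downarrow0$. By \eqref{Delta} and $\Delta\geq0$, a limit point of $(\xi,y)$ satisfies $y\in N(\xi)$, $|y|=1$ and $by\in\R y$. This contradicts (ii).
\end{proof}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\textup{(a)}]
Let $X$ be a flat torus, $A=0$, and $\tau S=S_{12}e_3-S_{13}e_2$. At $\xi=e_1$ the map $by=y_2e_3-y_3e_2$ is skew-symmetric, and $a_2$ does not depend on $\eps$. Hence
\[
z=\hat z\oplus\big(\sqrt{\mu-\rho}+i\eps b\big).
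\]
By \eqref{dethat}, $\hat z$ is singular at $\rho=(1+2\mu)/(2+2\mu)$. If $\mu$ is slightly larger than $1/\sqrt2$, then $\mu-\rho$ is small and positive. With $\eps=\sqrt{\mu-\rho}$, each block has a one-dimensional kernel. The last condition in \eqref{reduction} then forces $F$ to have rank at least two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\textup{(b)}]
A reduction at $\Sigma$ to a line bundle $F$ gives an isomorphism $j:\pi^*F\to\ker z$. So it suffices to examine $\ker z$. We take $\mu=1/4$ and $\eps>0$ small.

\emph{The case $n=4$.} Let $X$ be a flat torus, and
\[
A=-e_1\otimes e_1,\qquad\tau S=S_{11}\nu+e_1\times Se_1 .
\]
If $\xi=\pm e_1$, then $N(\xi)=e_1^\perp$ and $by=\pm e_1\times y$, so (i) and (ii) hold. Otherwise $N(\xi)$ is spanned by the projection $y$ of $e_1$ to $\xi^\perp$, and $y_1\neq0$. The $\nu$-component of $by$ is $2y_1\xi_1$. If it vanishes, then $y=e_1$ and $by=e_1\times\xi\notin\R y$. Thus Lemma~\ref{lem-pert} applies.

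The tensor $C_\eps$ is invariant under the rotations of $\R^3$ about $e_1$. So $\ker z$ is an $SO(2)$-equivariant line bundle over each fibre $S^2$ of $\Sigma$. At the pole $e_1$ it is an invariant line. This line is not contained in $V$, because $z_{11}>0$. Hence it is spanned by $e_2+ie_3$ or by $e_2-ie_3$, and it has weight $\pm1$. At $-e_1$ the kernel is the conjugate line, which has the opposite weight. Up to sign, the degree of an equivariant line bundle on $S^2$ is the difference of its weights at the poles. So $\ker z$ has degree $\pm2$ on each fibre, and it is not a pullback from $X$.

\emph{The case $n=2k+4$, $k\geq1$.} Write $\R^d=\R^3\oplus\C^k$. Define real linear maps $\sigma$ and $\Theta$ by
\[
\sigma(y_1,y_2,y_3,\zeta)=(-y_1,y_2,-y_3,i\zeta),\qquad\Theta(y_1,y_2,y_3,\zeta)=(0,y_3,y_2,\bar\zeta),
\]
and put $\sigma\nu=\nu$. Then $\sigma\Theta=-\Theta\sigma$, and $\Theta$ is an automorphism of $e_1^\perp$. Set
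\[
A=\diag(-1,0,1,\dots,1),\qquad\tau S=S_{11}(\nu+e_2)-2S_{12}e_1+\Theta Se_1 .
\]
We have $\sigma A=A\sigma$ and $\tau(\sigma S\sigma^{-1})=\sigma\tau S$. So $C_\eps$ is invariant under $\sigma$.

We check (i). By interlacing, the lowest eigenvalue of $A_\xi$ is $\leq0$ and the second is $\geq0$. If $\dim N(\xi)\geq2$, then both vanish, and $N(\xi)\subset A^{-1}(\R\xi)$. This forces $\xi_2=0$, $N(\xi)=\R A\xi\oplus\R e_2$, and $(A\xi|\xi)=0$. Thus, up to sign, $\xi=(e_1+\eta)/\sqrt2$ with a unit vector $\eta\perp e_1,e_2$. An orthonormal basis of $N(\xi)$ consists of $y=(e_1-\eta)/\sqrt2$ and $e_2$. We compute $by=\nu+e_2$ and $be_2=(e_3-2e_1)/\sqrt2$. Hence
\[
b_N=\begin{bmatrix}0&-(2+\eta_3)/2\\1&0\end{bmatrix},
\]
which has non-real eigenvalues.

We check (ii). Let $y\in N(\xi)$ be a unit vector. The $\nu$-component of $by$ is $2y_1\xi_1$, and we may assume that it vanishes. If $\xi_1=0$, then $y=\pm e_1$, and $be_1=-2\xi_2e_1+\Theta\xi\notin\R e_1$. If $\xi_1\neq0$, then $y_1=0$, and $(Ay|y)\leq0$ forces $y=\pm e_2$. In this case $be_2=\xi_1(e_3-2e_1)\notin\R e_2$. So $C_\eps$ satisfies (U) and (E1).

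It remains to choose $X$. Regard $S^3$ as the unit quaternions, and $S^{2k}$ as the unit sphere of $\R\oplus\C^k$. On $\tilde X=S^3\times S^{2k}$ the isometry $\phi(g,t,\zeta)=(ig,t,i\zeta)$ generates a free action of $\Z/4$. In a right-invariant orthonormal frame of $S^3$, left multiplication by $i$ acts as conjugation by $i$. It fixes one frame vector and reverses the other two. Identify the line of the fixed vector with the normal line of $S^{2k}$. This gives an isometric trivialization $T\tilde X\cong\tilde X\times\R^d$ in which $d\phi=\sigma$. The quotient $X$ is a closed manifold, and it is orientable because $\det\sigma=1$. The constant tensor $C_\eps$ descends to $M=\,]-\infty,0]\times X$. It satisfies (U) and (E1), since these conditions are pointwise in $X$.

The constant covector $e_2$ also descends to $X$. Let $v_0\in\C^n$ span $\ker z$ at the point of $\Sigma$ on its ray. Then $\sigma v_0=\vartheta v_0$ for some $\vartheta\in\C$. The fixed space of $\sigma$ is $V=\C\nu\oplus\C e_2$, and $z_{11}>0$. Hence $\vartheta\neq1$. A nowhere vanishing section of $\ker z$ would give a continuous $f:\tilde X\to\C\setminus0$ with $f\circ\phi=\vartheta f$. As $\tilde X$ is simply connected, $f$ has a logarithm, and $(\log f)\circ\phi-\log f$ is constant. The constant is zero because $\phi^4=\Id$. So $\vartheta=1$, a contradiction. Therefore (E2) fails.
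\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}\textup{(c)}]
Take $n=3$, $\mu=1/\sqrt2$, $A=0$, and $\tau S=S_{12}\nu$. Let $\xi=e_1$, $\eps>0$, and $\delta=\mu-\rho\in\,]0,\mu[$. The first block of $c(\xi+s\nu)-\rho$ is uniformly positive definite, the second is $s^2+\delta$, and the off-diagonal blocks have norm $\eps|s|$. So $\rho_*=\mu$ for small $\eps$.

Write $u=\hat u+u_2e_2$, with $\hat u$ taking values in $V$. Integration by parts gives
\[
Q(u)=Q_1(\hat u)+Q_2(u_2)+2\eps\RE\Big(iu_2(0)\overline{u_\nu(0)}-i\int_{-\infty}^0(\partial_ru_2)\,\overline{u_\nu}\,dr\Big).
\]
Here $Q_2=\|\partial_ru_2\|^2+\delta\|u_2\|^2$, and $Q_1$ is the form of the first block of $C_0$. By \eqref{dethat}, at $\delta=0$ the matrix $\hat z$ is semidefinite and singular. Thus $Q_1\geq\delta\|\hat u\|^2$ by \eqref{energy}, and consequently $\|\hat u\|_{H^1}^2=\bigoh(\delta^{-1})Q_1$. Moreover, $Q_2\geq\delta^{1/2}|u_2(0)|^2$. So the coupling term is
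\[
\bigoh(\eps\delta^{-3/4})(Q_1Q_2)^{1/2}.
\]
It follows that $z>0$ when $\delta\geq c_2\eps^{4/3}$, with $c_2$ large.

In the other direction, take $\hat u=e^{ir\hat q}y$, with $\hat q$ and $y\in\ker\hat z$ evaluated at $\delta=0$. We can normalize $y_\nu=1$, because $(\hat z\xi|\xi)>0$. Put $u_2=i\delta^{1/4}e^{r\sqrt\delta}$. Then $Q_1=\delta\|\hat u\|^2$ and $Q_2=\delta$, so
\[
Q(u)=\bigoh(\delta)-2\eps\delta^{1/4}\big(1+\bigoh(\delta^{1/2})\big).
\]
This is negative for $\delta=c_1\eps^{4/3}$, with $c_1>0$ small. Hence $z$ is singular at some $\rho(\eps)$ which satisfies
\begin{equation}\label{fourthirds}
c_1\eps^{4/3}\leq\mu-\rho(\eps)\leq c_2\eps^{4/3}.
\end{equation}

Now let $X=(\R/2\pi\Z)^2$, and use the tensor $C_\eps$ with $\eps=\eps_0\sin x_1$, where $\eps_0>0$ is small. Suppose that one operator $P$ occurs in reductions at all compact subsets of $\Sigma$. By \eqref{reduction} and homogeneity, $\sqrt{\rho(\eps)}$ is an eigenvalue of $p((x_1,0),e_1)$ for all small $x_1>0$. In a local unitary frame of $F$, this is a Hermitian matrix of the form $p_0+\eps p_1+\bigoh(\eps^2)$. By Rellich's theorem, \cite[Chapter~II]{Ka}, the eigenvalues of $p_0+\eps p_1$ can be labelled so that they are analytic in $\eps$. Thus $\sqrt{\rho(\eps)}$ lies within $\bigoh(\eps^2)$ of one of finitely many affine functions of $\eps$. The same affine function occurs along a sequence $\eps\downarrow0$. This is incompatible with \eqref{fourthirds}.
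\end{proof}

\end{document}
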